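\documentclass[12pt,a4paper]{report}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,framed,hyperref}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Exact Two-mode Phonon Squeezing in Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Abstract}

Proposals for quantum metrology with the phonons of a Bose-Einstein condensate (BEC), among them a gravitational wave detector, require two-mode squeezed input states. An oscillating external potential is known to produce such squeezing, but it also displaces, squeezes and mixes other modes. This work shows that all of these side effects can be removed exactly. It treats a uniform one-dimensional condensate in time-dependent Bogoliubov theory, including the nonlinear response of the condensate, with no rotating wave approximation and no truncation of modes. For all but countably many interaction strengths, every Bogoliubov transformation of finitely many modes is shown to be produced by a smooth potential of finite duration. The condensate returns exactly to its ground state, and each of the infinitely many remaining modes acquires only a phase. In particular, any pair of modes can be squeezed by any amount, and the fidelity with the squeezed vacuum can be brought arbitrarily close to one at any initial temperature. The derivation also corrects the known squeezing rate of linear and harmonic potentials, which the response of the condensate reduces by a factor $(l-n)^2/(l^2+n^2)$ for phonon modes $l$ and $n$.

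\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

Squeezed light has become a working part of gravitational wave interferometers, and it is natural to ask whether sound can be put to a similar use. In the detector proposed by Sab\'in et al.\ \cite{sabin}, a passing wave acts on two phonon modes of a Bose-Einstein condensate (BEC). The sensitivity of this scheme and of its successors \cite{howl} grows with the two-mode squeezing of the input state, so one needs a way of preparing that state.

The starting point here is the thesis of Juschitz \cite{juschitz}, which builds on R\"atzel et al.\ \cite{ratzel} and studies an oscillating linear or harmonic potential for this purpose. Such a potential squeezes the chosen pair, but it also displaces a third mode, squeezes other pairs and mixes all of them with higher modes. For a $^7$Li condensate at $10\,$nK, the thesis finds fidelities with a squeezed vacuum between $0.016$ and $0.93$, depending on the pair, and leaves the optimization open.

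Related gates have been derived perturbatively for shaped potentials \cite{howl} and moving cavities \cite{bruschi}, and squeezing by a moving wall has been studied in \cite{michael}. Programmable one-dimensional potentials have been proposed for cooling phonons \cite{gluza}. Complete control over Gaussian states is known for \emph{finite} chains of oscillators with tunable springs \cite{buchmann}. For infinitely many degrees of freedom, exact results come from control theory. The wave function of a condensate can be steered exactly, near its ground state \cite{laurent,lange} and, on a circle, globally \cite{nersesyan}. For the linear Schr\"odinger equation, finitely many solutions \cite{morancey}, or finitely many components of infinitely many solutions \cite{duca}, can be steered at once. These results use only a few control functions, and none of them prescribes the transformation of a whole quantum field.

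That is the problem solved here, with a potential that may depend freely on position and time. We show that any Bogoliubov transformation of finitely many phonon modes can be realized \emph{exactly}, while the condensate is restored and every other mode keeps its state up to a phase. The general strategy, a moment problem followed by a contraction argument, is that of Beauchard and Laurent \cite{laurent}, and excluding countably many chemical potentials by analyticity follows \cite{lange}. The new difficulty is that infinitely many pairs of modes must be protected at once, although the potential couples ever more weakly to the high ones. It is overcome by an exact expression for this coupling and an estimate showing that the unwanted higher orders decay at least as fast.

Part \ref{part:1} sets up the model. In part \ref{part:2}, chapter \ref{chap:mechanism} derives the coupling and compares it with the one used in \cite{juschitz,ratzel}. Chapter \ref{chap:exact} contains the main result and its proof, chapter \ref{chap:implementation} applies it to thermal states, and chapter \ref{chap:conclusion} discusses its limits. The longer derivations are given in full in the appendix.

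\part{Essential Concepts}\label{part:1}

\chapter{The Driven Uniform Bose Gas}

\section{Condensate and Fluctuations}

As in \cite{juschitz,ratzel}, we consider the longitudinal modes of a uniform condensate in a box of length $L$ with von Neumann boundary conditions. Lengths are measured in units of $L/\pi$, energies in units of $E_L=\hbar^2\pi^2/(2mL^2)$ and times in units of $\hbar/E_L$. The only parameter is then
\begin{equation}
\gamma=\frac{\mu}{E_L}=\left(\frac{L}{\pi\xi}\right)^2>0\;,
\end{equation}
with the chemical potential $\mu$ and the healing length $\xi$. Functions on the box $[0,\pi]$ are identified with even, $2\pi$-periodic functions, and $\langle\cdot\rangle$ denotes the spatial mean.

In an external potential $V(x,t)$, the condensate obeys the Gross-Pitaevskii equation (GPE)
\begin{equation}\label{eq:gpe}
i\partial_t\psi=-\partial_x^2\psi+V\psi+\gamma(|\psi|^2-1)\psi\;,\qquad\langle|\psi|^2\rangle=1\;,
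\end{equation}
whose ground state for $V=0$ is $\psi=1$. To leading order in the inverse particle number, the fluctuations evolve with the linearization of \eqref{eq:gpe} about the \emph{moving} condensate \cite{castin}. Their mode functions $\Phi=(f,g)^T$ solve the Bogoliubov-de Gennes (BdG) equations
\begin{equation}\label{eq:bdg}
i\partial_t\Phi=\sigma_z\left(-\partial_x^2+\gamma+\gamma\sigma_x+W\right)\Phi\;,\qquad
W=\begin{pmatrix}U&P\\P^*&U\end{pmatrix},
\end{equation}
where $\sigma_x,\sigma_z$ are Pauli matrices and
\begin{equation}\label{eq:UP}
U=V+2\gamma(|\psi|^2-1)\;,\qquad P=\gamma(\psi^2-1)\;.
\end{equation}
Equations \eqref{eq:gpe} to \eqref{eq:UP} are the model to which the word ``exact'' refers throughout.

For $W=0$ and $n\ge1$, the modes are $\sqrt2\cos(nx)\,e_n\ee^{-i\omega_nt}$ and $\sqrt2\cos(nx)\,e_n'\ee^{i\omega_nt}$, with
\begin{equation}
\omega_n=n\sqrt{n^2+2\gamma}\;,\quad e_n=\begin{pmatrix}u_n\\v_n\end{pmatrix},\quad e_n'=\begin{pmatrix}v_n\\u_n\end{pmatrix},\quad u_n\pm v_n=\left(\frac{n^2}{\omega_n}\right)^{\pm1/2}.
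\end{equation}
We extend these quantities evenly to negative $n$ and set $\omega_0=0$. For later use, note that
\begin{equation}\label{eq:asymptotics}
0\le\omega_n-n^2\le\gamma\;,\qquad|u_n|\le C\;,\qquad|v_n|\le\frac{C}{1+n^2}\;.
\end{equation}
Here and below, $C$ stands for constants that never depend on mode numbers or frequencies.

\section{Closed Pulses and Bogoliubov Transformations}

We call a smooth real potential a \emph{closed pulse} if it vanishes outside a finite time interval and the condensate, starting from $\psi=1$, is back in $\psi=1$ at the end. A closed pulse thus causes no coherent displacement.

After such a pulse, the solution that started as the positive frequency mode $n$ has the form
\begin{equation}\label{eq:out}
\Phi=\sum_{l\ge1}\sqrt2\cos(lx)\left(\alpha_{ln}e_l\ee^{-i\omega_lt}+\beta_{ln}^*e_l'\ee^{i\omega_lt}\right)+\mathrm{const}\cdot\begin{pmatrix}1\\-1\end{pmatrix}.
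\end{equation}
To see why the uniform part takes this form, observe that \eqref{eq:bdg} conserves the product $\langle\Phi^\dagger\sigma_z\Phi'\rangle$ of any two solutions, and that $(\psi,-\psi^*)^T$ is a solution. The product with the latter vanishes initially, so $\langle f+g\rangle=0$ after the pulse. The last term in \eqref{eq:out} is a change of the global phase. It does not contribute to the products and creates no phonons in later pulses.

In the interaction picture, the phonon operators therefore transform as
\begin{equation}
\hat b_l\rightarrow\sum_{n\ge1}\left(\alpha_{ln}\hat b_n+\beta_{ln}\hat b_n^\dagger\right),\qquad S\equiv\begin{pmatrix}\alpha&\beta\\\beta^*&\alpha^*\end{pmatrix}.
\end{equation}
Since $(g^*,f^*)^T$ is a solution whenever $(f,g)^T$ is, conservation of the product gives
\begin{equation}\label{eq:symplectic}
S^\dagger\sigma_zS=\sigma_z\;.
\end{equation}
Two-mode squeezing of the pair $l>n$ with squeeze factor $r$ is the case $\alpha_{ll}=\alpha_{nn}=\cosh r$, $\beta_{ln}=\beta_{nl}=\ee^{i\theta}\sinh r$.

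\section{Resonances}\label{sec:resonances}

A potential with profile $\cos(qx)$ couples modes whose numbers have sum or difference $q$. Its resonance frequencies form the set
\begin{equation}
\Lambda_q=\{\pm D_j,\pm S_j:\ j\in\mathbb Z,\ j\ge-q/2\}\;,\quad D_j=\omega_{j+q}-\omega_j\;,\quad S_j=\omega_{j+q}+\omega_j\;.
\end{equation}
For a pair $l\ge n\ge1$, the index is $j=n$ if $l-n=q$ and $j=-n$ if $l+n=q$. The frequency $D_j$ mixes the pair and $S_j$ squeezes it, while $D_0=S_0=\omega_q$ drives the condensate itself. To address these processes separately, we require that no phonon is resonant with three others:
\begin{equation}\label{eq:nonres}
\inf_{a,b,c,d\ge1}|\omega_a-\omega_b-\omega_c-\omega_d|>0\;.
\end{equation}
Appendix \ref{app:gaps} proves two facts. Firstly, \eqref{eq:nonres} holds for all but countably many $\gamma>0$. Secondly, under \eqref{eq:nonres} the frequencies in $\Lambda_q$ are separated by a gap $\delta>0$ that is independent of $q$. The only coincidences are $\pm D_0=\pm S_0$ and, for even $q$, $D_{-q/2}=-D_{-q/2}=0$.

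\part{Creating Squeezed Phonons Without Side Effects}\label{part:2}

\chapter{Squeezing Mechanism}\label{chap:mechanism}

\section{Time Evolution}

Let us write $\tilde f(q,\tau)=\int\ud t\,\langle f\ee^{-iqx+i\tau t}\rangle$ for Fourier transforms. On the plane wave $\ee^{ilx}$, the free BdG operator is the matrix $H_l=\sigma_z(l^2+\gamma+\gamma\sigma_x)$, with
\begin{equation}\label{eq:propagator}
\ee^{-iH_lt}=\left(\ee^{-i\omega_lt}e_le_l^T-\ee^{i\omega_lt}e_l'e_l'^T\right)\sigma_z\quad(l\ne0)\;,\qquad\ee^{-iH_0t}=1-iH_0t\;.
\end{equation}
Consider the solution of \eqref{eq:bdg} that starts as a plane wave, and write it as
\begin{equation}\label{eq:YZ}
\Phi=\ee^{i(nx-\omega_nt)}(e_n+Y)\;,\qquad Z\equiv W(e_n+Y)\;.
\end{equation}
Since $W$ is even, the even part of $\sqrt2\,\Phi$ is the solution in \eqref{eq:out}. Duhamel's formula with \eqref{eq:propagator} then gives, without approximation,
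\begin{subequations}\label{eq:alphabeta}
\begin{align}
\alpha_{ln}&=\delta_{ln}-i\sum_\pm e_l^T\tilde Z(\pm l-n,\ \omega_l-\omega_n)\;,\\
\beta_{ln}^*&=i\sum_\pm e_l'^T\tilde Z(\pm l-n,\ -\omega_l-\omega_n)\;.
\end{align}
\end{subequations}

\section{Screened Matrix Elements}

To first order in $V$, we can drop $Y$ and linearize the GPE in $\eta\equiv\psi-1$. If $\tilde V(q,\pm\omega_q)=0$ for all $q\neq0$, no oscillation of the condensate remains after the pulse. Each term of \eqref{eq:alphabeta} is then proportional to one Fourier component of the potential. For $l$ of either sign, let $e=e_l$ and $\lambda=\omega_l$, or $e=e_l'$ and $\lambda=-\omega_l$. With $q=l-n\ne0$ and $\tau=\lambda-\omega_n$, appendix \ref{app:elements} finds $e^T\tilde Z(q,\tau)=\cM\,\tilde V(q,\tau)$, where
\begin{equation}\label{eq:vertex}
\cM=\frac{2n|l|}{\sqrt{\omega_l\omega_n}}\;\frac{q^2}{\tau^2-\omega_q^2}\left(nl+\gamma+\frac{\lambda\omega_n}{nl}\right).
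\end{equation}

Three cases will be needed. For $l\ge n\ge1$, abbreviate $R=\omega_l\omega_n/(nl)$.

\paragraph{Mode mixing} ($l>n$) is driven at $q=l-n$, $\tau=\omega_l-\omega_n$, with
\begin{equation}\label{eq:mix}
\cM^{mix}_{ln}=\frac{2q^2nl\,(R+\gamma+nl)}{\sqrt{\omega_l\omega_n}\,(\tau^2-\omega_q^2)}\;,\qquad|\cM^{mix}_{ln}|\ge\frac{1}{\sqrt{1+2\gamma}}\;.
\end{equation}

\paragraph{Squeezing} is driven at $|q|=l+n$, $|\tau|=\omega_l+\omega_n$, with
\begin{equation}\label{eq:sq}
\cM^{sq}_{ln}=-\frac{2q^2nl\,(R+\gamma-nl)}{\sqrt{\omega_l\omega_n}\,(\omega_q^2-\tau^2)}\;,\qquad|\cM^{sq}_{ln}|\ge\frac{\gamma}{2(1+2\gamma)^{3/2}}\,\frac1{n^2}\;.
\end{equation}

\paragraph{A phase shift} of mode $n$ is driven at $|q|=2n$, $\tau=0$, with $\cM=n^2/\omega_n$.

\medskip
The two lower bounds, also proved in appendix \ref{app:elements}, hold for every pair of modes and every $\gamma>0$.

\section{Comparison with a Fixed Condensate}

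In \cite{juschitz,ratzel}, the condensate is held at its ground state in the quadratic Hamiltonian, which amounts to $U=V$ and $P=0$. The omitted terms in \eqref{eq:UP} are, however, of the same order in $V$. Such contributions are familiar from the density response beyond Bogoliubov order (see e.g.\ \cite{buchler}), and here they change the result considerably.

Without them, pairs are created with the matrix element $\cM_0=u_lv_n+v_lu_n$, at both $q=l+n$ and $q=l-n$. In the phonon regime $(l+n)^2\ll\gamma$, one has $\cM_0\simeq-\frac12\sqrt{2\gamma/(nl)}$, whereas \eqref{eq:vertex} becomes
\begin{equation}
\cM\simeq2\cM_0\quad(q=l+n)\;,\qquad\cM\simeq\frac{q^2}{4\gamma}\,\cM_0\quad(q=l-n)\;.
\end{equation}
The condensate thus doubles the short-wavelength coupling and almost completely screens the long-wavelength one. For a linear or harmonic potential, the Fourier coefficients of a given parity are proportional to $q^{-2}$. For a weak pulse at $\omega_l+\omega_n$, long enough to resolve this frequency from $\omega_{l+n}$, the squeezing rate is therefore the one in \cite{juschitz,ratzel} multiplied by
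\begin{equation}\label{eq:ratio}
\frac{2(l+n)^{-2}}{(l-n)^{-2}+(l+n)^{-2}}=\frac{(l-n)^2}{l^2+n^2}\;.
\end{equation}
For the pair $(15,16)$ proposed in \cite{juschitz}, this is $1/481$. The efficient profile is the standing wave $\cos((l+n)x)$, which will be the leading term of the exact pulse.

\chapter{The Exact Transformation}\label{chap:exact}

\section{Main Result}

\begin{framed}
\noindent\textbf{Theorem.} Let $\gamma>0$ satisfy \eqref{eq:nonres}, which excludes at most countably many values. Let $G$ be any Bogoliubov transformation of the first $M$ modes, with $M$ arbitrary. For every sufficiently large $t_f$, there is a smooth closed pulse $V$, vanishing outside $0\le t\le t_f$, with the following properties.
\begin{enumerate}
\item The modes $l\le M$ transform exactly by $G$.
\item Every mode $l>M$ transforms as $\hat b_l\rightarrow\ee^{i\theta_l}\hat b_l$ with real $\theta_l$.
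\item $V$, $\psi-1$ and each of their derivatives are $\mathcal O(1/t_f)$, uniformly in $x$ and $t$.
\item If $G$ is a two-mode squeezing of $l$ and $n$, then $V=y(t)\cos((l+n)x)+\mathcal O(1/t_f^2)$ for a suitable function $y$.
\end{enumerate}
\end{framed}

We first construct a weak pulse of a fixed duration $t_p$ for any $G$ near the identity, and then join many such pulses.

\section{Three Estimates}

The first order can only be used to cancel the higher ones if both decay at the same rate in the mode numbers. The following norms are chosen to achieve this. For $p=(q,\tau)\in\mathbb Z\times\mathbb R$, define
\begin{equation}
|p|=\max\left(|q|,\,2|\tau|^{1/2}\right),\qquad w(p)=\ee^{\sqrt{|p|}}\;,\qquad\rho(p)=1+\left||q|-|\tau|^{1/2}\right|\;.
\end{equation}
For a positive weight $m(p)$ and functions whose Fourier transforms are continuous in $\tau$, set
\begin{equation}
\|f\|_m=\sup_p\,m(p)\,w(p)\,|\tilde f(p)|\;,\qquad\|f\|\equiv\|f\|_1\;.
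\end{equation}
The norm $\|f\|$ bounds every derivative of $f$ uniformly. The extra weight $\rho^2$ expresses that the condensate responds only weakly away from its resonances $|\tau|\approx q^2$.

Let $\mathcal X$ be the real Banach space of pairs $X=(V,\eta)$ that are even in $x$ and vanish outside $0\le t\le t_p$, with $V$ real and $\|X\|=\|V\|+\|\eta\|_{\rho^2}<\infty$. Whether or not $\psi=1+\eta$ solves the GPE, $X$ defines $W$ by \eqref{eq:UP} and hence $\alpha,\beta$ by \eqref{eq:alphabeta}. We collect the entries
\begin{equation}
c^\alpha_{ln}=\alpha_{ln}\ \ (l>n)\;,\qquad c^\beta_{ln}=\beta_{ln}\ \ (l\ge n)\;,\qquad c^0_n=\mathrm{Im}\,\alpha_{nn}\ \ (n\le M)
\end{equation}
in a vector $c(X)$. The norm $\|c\|$ is the supremum of all the numbers
\begin{equation}\label{eq:cnorm}
w(l-n,\omega_l-\omega_n)\,|c^\alpha_{ln}|\;,\qquad n^2\,w(l+n,\omega_l+\omega_n)\,|c^\beta_{ln}|\;,\qquad|c_n^0|\;.
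\end{equation}

The following statements are proved in appendix \ref{app:estimates}. From now on, constants may depend on $\gamma$, $t_p$ and $M$.

\paragraph{(E1) Products.} $\|fg\|\le C\|f\|\,\|g\|$, and the same holds for $\|\cdot\|_{\rho^2}$. Both norms are invariant under complex conjugation.

\paragraph{(E2) All orders.} For small $X$, $c(X)=c_1(X)+c_2(X)$. The first-order part $c_1$ is a bounded real-linear map. The remainder vanishes at $X=0$ and has Lipschitz constant at most $C\varepsilon$ on the ball $\|X\|\le\varepsilon$. Every entry of $\alpha-1$ and $\beta$ is bounded by $C\|X\|$.

\paragraph{(E3) Pulse shaping.} There is a duration $t_p$, depending only on $\gamma$, with the following property. For $q\ge1$ and $\nu\in\Lambda_q$, let numbers $d_{q,\nu}$ be given with $d_{q,-\nu}=d_{q,\nu}^*$. Then there is a real, even $V$ of zero spatial mean, vanishing outside $[0,t_p]$ and linear in $d$, such that
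\begin{equation}
\tilde V(q,\nu)=d_{q,\nu}\;,\qquad\|V\|\le C\sup_{q,\nu}w(q,\nu)\,|d_{q,\nu}|\;,
\end{equation}
provided the supremum is finite. It contains $\cos(qx)$ only if some $d_{q,\nu}$ is nonzero.

\medskip
The decisive point is the factor $n^2$ in \eqref{eq:cnorm}. By (E2), unwanted pair creation is suppressed by $n^{-2}$ at every order, which matches the lower bound in \eqref{eq:sq}.

\section{Inverting the First Order}

In terms of $\eta$, the GPE reads
\begin{equation}\label{eq:eta}
i\partial_t\eta+\partial_x^2\eta-\gamma(\eta+\eta^*)=V+Q\;,
\end{equation}
where $Q$ is to be set equal to
\begin{equation}
Q(X)=V\eta+\gamma\left(\eta^2+2|\eta|^2+|\eta|^2\eta\right).
\end{equation}
For the moment, let $Q$ be a given even function and $z(t)$ a given real function. Assume that both vanish outside $[0,t_p]$ and that $\|Q\|$ and $\|z\|_{\rho^2}$ are finite. Let $c$ be a vector of finite norm. We construct a bounded real-linear map $X=\mathcal R(Q,z,c)\in\mathcal X$ such that
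\begin{enumerate}
\item[(a)] the components $q\ne0$ of \eqref{eq:eta} hold,
\item[(b)] $\langle\eta\rangle=z$ and $\langle V\rangle=-2\gamma z-\mathrm{Re}\langle Q\rangle$,
\item[(c)] $c_1(X)=c$.
\end{enumerate}

\paragraph{Restoring the condensate.} For $q\ne0$, the vector $(\eta,\eta^*)^T$ evolves with $H_q$ and the source $(V+Q,-V-Q^*)^T$. By \eqref{eq:propagator}, the solution starting from zero vanishes again for $t\ge t_p$ if
\begin{equation}\label{eq:return}
(u_q+v_q)\,\tilde V(q,\omega_q)=-u_q\tilde Q(q,\omega_q)-v_q\widetilde{Q^*}(q,\omega_q)\;.
\end{equation}
The condition at $-\omega_q$ is the complex conjugate of this one, by evenness. Since $u_q+v_q\ge(1+2\gamma)^{-1/4}$, (E3) provides a solution of \eqref{eq:return} with $\|V\|\le C\|Q\|$. The resulting $\eta$ satisfies
\begin{equation}\label{eq:response}
\|\eta\|_{\rho^2}\le C\|V+Q\|\;,
\end{equation}
as shown in appendix \ref{app:propagator}. Adding the spatial means (b) gives a pair $X'$ that satisfies (a) and (b) and has norm at most $C(\|Q\|+\|z\|_{\rho^2})$.

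\paragraph{Addressing the phonons.} Put $\bar c=c-c_1(X')$, which has finite norm by (E2). Use (E3) to find a second potential with
\begin{subequations}\label{eq:prescription}
\begin{align}
\tilde V(l-n,\ \omega_l-\omega_n)&=i\,\bar c^{\,\alpha}_{ln}/\cM^{mix}_{ln}&&(l>n)\;,\\
\tilde V(l+n,\ -\omega_l-\omega_n)&=-i\,(\bar c^{\,\beta}_{ln})^*/\cM^{sq}_{ln}&&(l\ge n)\;,\\
\tilde V(2n,\ 0)&=-\bar c^{\,0}_n\,\omega_n/n^2&&(n\le M)\;,
\end{align}
\end{subequations}
with the conjugate values at the opposite frequencies, and with $\tilde V=0$ at all other points of each $\Lambda_q$. These prescriptions are consistent because the frequencies are distinct (section \ref{sec:resonances}). By \eqref{eq:mix}, \eqref{eq:sq} and \eqref{eq:cnorm}, $\|V\|\le C\|\bar c\|$.

Since $\tilde V(q,\pm\omega_q)=0$, the response $\eta$ for $Q=0$ vanishes outside $[0,t_p]$ and obeys \eqref{eq:response}. Call this pair $X''$. Both of its members have zero mean, so terms with $q=0$ do not contribute to $c_1(X'')$, and \eqref{eq:vertex} applies to all others. In each of the sums \eqref{eq:alphabeta}, one term is fixed by \eqref{eq:prescription} and the other vanishes. Hence $c_1(X'')=\bar c$, and $\mathcal R(Q,z,c)\equiv X'+X''$ has all the required properties.

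\section{Removing the Higher Orders}\label{sec:fixedpoint}

Extend $G$ by the identity to the modes $l>M$, and let $c_G$ be the vector of its entries. Only finitely many of them are nonzero, so $\|c_G\|\le C|G-1|$ in any matrix norm. Consider the equation
\begin{equation}\label{eq:fixedpoint}
X=\mathcal R\left(Q(X),\ -\tfrac12\langle|\eta|^2\rangle,\ c_G-c_2(X)\right).
\end{equation}
By (E1) and (E2), the $X$-dependent part of the right-hand side vanishes at $X=0$ and has Lipschitz constant at most $C\varepsilon$ on $\|X\|\le\varepsilon$. If $G$ is close enough to the identity, the right-hand side is thus a contraction of the ball of radius $2\|\mathcal R\|\,\|c_G\|$. Its fixed point satisfies
\begin{equation}\label{eq:expansion}
X=\mathcal R(0,0,c_G)+\mathcal O(\|c_G\|^2)\;,\qquad c(X)=c_G\;.
\end{equation}
Two things remain to be checked.

\paragraph{The condensate solves the GPE.} By (b), $z=\langle\eta\rangle=-\frac12\langle|\eta|^2\rangle$, so $\langle|\psi|^2\rangle=1$ at all times. By (a) and (b), the difference between the two sides of \eqref{eq:gpe} is uniform in space and purely imaginary. Call it $i\zeta(t)$. Then
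\begin{equation}
0=\partial_t\langle|\psi|^2\rangle=2\,\mathrm{Im}\langle\psi^*\,i\zeta\rangle=2\zeta\,(1+z)\;,
\end{equation}
and $\zeta=0$ because $|z|<1$. Thus $\psi$ is the unique smooth solution of \eqref{eq:gpe}, and $V$ is a closed pulse. In particular, \eqref{eq:symplectic} holds.

\paragraph{The entries in $c$ determine the transformation.} Since $c(X)=c_G$, we have $\alpha_{ln}=\beta_{ln}=0$ for $n\le M<l$. By \eqref{eq:symplectic}, the block of $S$ belonging to the first $M$ modes is itself a Bogoliubov transformation, and by (E2) it is close to the identity. The Lie algebra of these transformations consists of an antihermitian $\alpha$-block and a symmetric $\beta$-block. The entries $c^\alpha,c^\beta,c^0$ with indices up to $M$ are linear coordinates on it, and hence local coordinates on the group. The block therefore equals $G$.

For $n>M$, we proceed by induction. Suppose that the columns of $S$ belonging to the modes $1,\dots,n-1$ span the phase space of exactly these modes. By \eqref{eq:symplectic}, column $n$ is $\sigma_z$-orthogonal to them, so $\alpha_{ln}=\beta_{ln}=0$ for $l<n$. From $c(X)=c_G$, we have $\alpha_{ln}=0$ for $l>n$ and $\beta_{ln}=0$ for $l\ge n$. Only $\alpha_{nn}$ is left, and its modulus is one by \eqref{eq:symplectic}. This continues the induction and proves properties 1 and 2 for weak pulses.

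\section{From Weak Pulses to Strong Squeezing}

By the polar decomposition, any $G$ can be written as $\ee^{A_1}\ee^{A_2}$ with $A_1,A_2$ in the Lie algebra. Let $k=\lfloor t_f/(2t_p)\rfloor$ and divide $G$ into $2k$ factors $\ee^{A_i/k}$, each within $\mathcal O(1/k)$ of the identity.

Delaying a pulse by a time $t'$ multiplies $\alpha_{ln}$ by $\ee^{i(\omega_l-\omega_n)t'}$ and $\beta_{ln}$ by $\ee^{i(\omega_l+\omega_n)t'}$. We compensate for these phases in the target, which leaves the moduli of the entries of $\ee^{A_i/k}-1$ unchanged. For large $k$, section \ref{sec:fixedpoint} then supplies a closed pulse for each factor in its own interval of length $t_p$. These pulses vanish to all orders at their endpoints, so their sum is a smooth closed pulse. Its transformation is the product of the individual ones, which gives properties 1 and 2.

Property 3 follows from $\|X\|=\mathcal O(1/k)$. For two-mode squeezing, $G=\ee^{A_1}$, and the only nonzero entry of each target vector is $c^\beta_{ln}$, with modulus $\sinh(r/k)$. By \eqref{eq:prescription}, the potential in $\mathcal R(0,0,c_G)$ then contains only $q=l+n$, and \eqref{eq:expansion} gives property 4. This completes the proof. Iterating \eqref{eq:fixedpoint} from $X=0$ converges geometrically, so the proof also describes how the pulse can be computed.

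\chapter{Implementation}\label{chap:implementation}

\section{Quality of the Final State}

We return to physical units. Let the phonons start in a thermal state at temperature $T$, with occupation numbers $\bar n_j=(\ee^{x_j}-1)^{-1}$, where $x_j=\hbar\omega_j/k_BT$. The phases $\theta_j$ leave this state invariant.

If $G$ is the two-mode squeezing of $l$ and $n$, the pair ends up in an exactly squeezed thermal state. Its fidelity with the squeezed vacuum of the same squeezing parameter is the initial vacuum probability,
\begin{equation}
\mathcal F=(1-\ee^{-x_l})(1-\ee^{-x_n})\;,
\end{equation}
for every $r$. The pulse creates $2(1+\bar n_l+\bar n_n)\sinh^2r$ phonons, all of them in the chosen pair.

The remaining thermal noise can be removed by the familiar device of an exchange with colder modes. For $M\ge l>n$, let $G$ first permute the modes so that the states of $M-1$ and $M$ are moved to $n$ and $l$, and then squeeze. The theorem applies to this $G$ as well, and gives
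\begin{equation}\label{eq:FM}
\mathcal F_M=(1-\ee^{-x_{M-1}})(1-\ee^{-x_M})\;\xrightarrow[M\rightarrow\infty]{}\;1\;.
\end{equation}
This holds for every pair, every $r$ and every temperature of the initial phonon state.

No Gaussian unitary on the first $M$ modes does better. The initial covariance matrix has symplectic eigenvalues $\coth(x_j/2)$, and the unitary preserves them. By the interlacing theorem \cite{bhatia}, discarding a mode cannot decrease the $j$th smallest symplectic eigenvalue. The eigenvalues $\nu_1\le\nu_2$ of the final pair thus obey $\nu_1\ge\coth(x_M/2)$ and $\nu_2\ge\coth(x_{M-1}/2)$. The fidelity with a pure state is at most the largest eigenvalue of the density matrix, which is $4/[(1+\nu_1)(1+\nu_2)]\le\mathcal F_M$.

\section{Example: the Uniform $^7$Li BEC}

The condensate proposed in \cite{juschitz} has $N_0=3.6\cdot10^5$ atoms, $L=150\,\mu$m and $T=10\,$nK. This corresponds to $\gamma\approx1.1\cdot10^4$, $\omega_1\approx290\,\mathrm s^{-1}$ and $x_1\approx0.22$. Table \ref{table} evaluates the formulas above, with $r$ limited by the same budget of $N_0/50$ phonons as in that work.

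\begin{table}[hbt]
\centering
\begin{tabular}{c||c|c||c|c||c|c}
&\multicolumn{2}{c||}{reported in \cite{juschitz}}&\multicolumn{2}{c||}{exact squeezing}&\multicolumn{2}{c}{with exchange}\\
pair&$r$&$\mathcal F$&$r$&$\mathcal F$&$r$&$\mathcal F$\\\hline
$(1,2)$&3.8&0.016&3.8&0.071&4.8&0.9998\\
$(5,6)$&4.5&0.45&4.5&0.49&4.8&0.9998\\
$(15,16)$&4.8&0.93&4.8&0.94&4.8&0.9998
\end{tabular}
\caption{\footnotesize Squeeze factors and fidelities in quadratic theory. The last two columns use \eqref{eq:FM} with $M=41$. The values from \cite{juschitz} were obtained with a fixed condensate.}\label{table}
\end{table}

To first order, the standing wave $V_0\cos((l+n)\pi x/L)\cos((\omega_l+\omega_n)t)$ squeezes at the rate $|\cM^{sq}_{ln}|V_0/(4\hbar)$. For the pair $(15,16)$, \eqref{eq:sq} gives $|\cM^{sq}|\approx9.5$, so $V_0=10^{-5}\mu$ yields about $0.5\,\mathrm s^{-1}$. The neighbouring pair $(14,17)$ is detuned by only about $1.2\,\mathrm s^{-1}$, and resolving the two takes at least several seconds. These are first-order estimates, and they do not establish the duration from which the theorem applies.

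\chapter{Conclusion and Outlook}\label{chap:conclusion}

Within time-dependent Bogoliubov theory, an external potential alone can squeeze a chosen pair of phonon modes and leave all others unchanged up to a phase. The displacement, mode mixing and additional squeezing found in \cite{juschitz} can all be cancelled to every order, and the thermal limit on the fidelity can be lifted. The same construction gives any other Bogoliubov transformation of finitely many modes, including the two-mode channels of frequency interferometry \cite{howl}. It also shows that the response of the condensate must be kept when squeezing rates are estimated.

The result has definite limits. The required duration is finite, but no numerical bound on it has been derived, and it may be long when the gap $\delta$ is small. The countably many resonant values of $\gamma$ are not covered. The exact pulse generally contains all spatial frequencies, although their amplitudes decay faster than any power. In a three-dimensional box, the transverse wave numbers are conserved, so the theorem still describes the longitudinal modes, but it does not control the transverse ones.

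Finally, the model leaves out phonon-phonon interactions, damping and three-body loss \cite{schutzhold}. These need not be small for the thousands of phonons in table \ref{table}. The table therefore compares schemes within quadratic theory and is not a prediction for an experiment or for a strain sensitivity. Finding the shortest exact pulse and weighing its duration against these losses is the natural next step.

\appendix
\part*{Appendix}
\addcontentsline{toc}{part}{Appendix}

\chapter{Separation of the Resonances}\label{app:gaps}

\section{The Exceptional Set}

Let $\epsilon_n=\omega_n-n^2$ for $n\ge1$ and $\epsilon_\infty=\lim_n\epsilon_n=\gamma$. Each of these is an analytic function of $\gamma>-1/2$ with derivative $1$ at $\gamma=0$. For $a,b,c,d\in\{1,2,\dots,\infty\}$, the combination $\epsilon_a-\epsilon_b-\epsilon_c-\epsilon_d$ thus has derivative $-2$ at $\gamma=0$. It is not constant, and so it is an integer for at most countably many $\gamma$. Exclude these values for all of the countably many index choices.

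For any remaining $\gamma$, the values of all the combinations form a compact set, being a continuous image of $\{1,2,\dots,\infty\}^4$. This set avoids $\mathbb Z$ and hence has a positive distance from it. Since $\omega_a-\omega_b-\omega_c-\omega_d$ differs from the corresponding combination by an integer, \eqref{eq:nonres} follows.

\section{The Uniform Gap}

For real $k>0$, the dispersion relation has the second derivative
\begin{equation}
\omega''(k)=\frac{2k(k^2+3\gamma)}{(k^2+2\gamma)^{3/2}}>0\;,
\end{equation}
which tends to $2$ for large $k$. The second difference of $\omega_j$ at $j=0$ is $2\omega_1>0$. The increments $I_j=\omega_{j+1}-\omega_j$ therefore satisfy $I_j-I_{j-1}\ge\delta_0>0$ for all $j\in\mathbb Z$. Using $I_j=-I_{-j-1}$, we get
\begin{align}
D_{j+1}-D_j&=I_{j+q}-I_j\ge q\delta_0&&(j\in\mathbb Z)\;,\\
S_{j+1}-S_j&=I_{j+q}-I_{-j-1}\ge(2j+q+1)\delta_0\ge\delta_0&&(j\ge-q/2)\;.
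\end{align}
Because $D_{-q-j}=-D_j$, the first line separates all the $\pm D_j$. The second, together with $S_j\ge\omega_1$, separates all the $\pm S_j$.

It remains to compare the two families. For $i,j\ge-q/2$ both nonzero, $|D_i\pm S_j|$ has the form $|\omega_a-\omega_b-\omega_c-\omega_d|$ with positive indices, and \eqref{eq:nonres} bounds it from below. If $i=0$ or $j=0$, the identity $D_0=S_0$ reduces the comparison to a single family. All of these bounds are independent of $q$.

\chapter{Derivation of the Matrix Elements}\label{app:elements}

Write $\eta=a+ib$ with real $a$ and $b$. For $Q=0$, \eqref{eq:eta} becomes $\partial_ta=-\partial_x^2b$ and $-\partial_tb=(-\partial_x^2+2\gamma)a+V$. For a response of finite duration and $\tau\ne\pm\omega_q$, this gives
\begin{equation}
\tilde a=\frac{q^2\,\tilde V}{\tau^2-\omega_q^2}\;,\qquad i\tilde b=\frac{\tau\,\tilde V}{\tau^2-\omega_q^2}\;.
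\end{equation}
To first order, $U=V+4\gamma a$ and $P=2\gamma(a+ib)$. With $\kappa=\omega_n/n^2$ and $\kappa'=\lambda/l^2$, the mode vectors are $e_n=(1+\kappa,1-\kappa)^T/(2\sqrt\kappa)$ and $e=(1+\kappa',1-\kappa')^T/(2\sqrt{|\kappa'|})$. Setting $\varpi=\kappa\kappa'$, we find
\begin{equation}\label{eq:sandwich}
e^T\tilde We_n=\frac{(1+\varpi)\tilde V+2\gamma(3+\varpi)\tilde a+2\gamma(\kappa'-\kappa)\,i\tilde b}{2\sqrt{|\varpi|}}\;.
\end{equation}
Let $\Sigma=l^2+n^2$ and $d=nl$, so that $q^2=\Sigma-2d$. The dispersion relation implies
\begin{subequations}
\begin{align}
\tau^2-\omega_q^2&=4\Sigma d-6d^2+4\gamma d-2d^2\varpi\;,\label{eq:denominator}\\
\tau(\kappa'-\kappa)&=\Sigma+4\gamma-\Sigma\varpi\;,\\
d^2\varpi^2&=d^2+2\gamma\Sigma+4\gamma^2\;.
\end{align}
\end{subequations}
Inserting the first two identities and eliminating $\varpi^2$ with the third yields
\begin{equation}
(\tau^2-\omega_q^2)(1+\varpi)+2\gamma q^2(3+\varpi)+2\gamma\tau(\kappa'-\kappa)=4q^2(d+\gamma+d\varpi)\;.
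\end{equation}
Together with \eqref{eq:sandwich}, this is \eqref{eq:vertex}.

For the lower bounds, take $l\ge n\ge1$. Since $R=\sqrt{(l^2+2\gamma)(n^2+2\gamma)}$, we have
\begin{equation}
d+2\gamma\le R\le\tfrac12\Sigma+2\gamma\;,\qquad R\le(1+2\gamma)d\;,\qquad\sqrt{\omega_l\omega_n}\le\sqrt{1+2\gamma}\;d\;.
\end{equation}
By \eqref{eq:denominator}, the resonance denominators in \eqref{eq:mix} and \eqref{eq:sq} equal $d\,(4\Sigma\mp6d+4\gamma-2R)$, with the upper sign for mixing. Both lie between $3dq^2$ and $4dq^2$, for the respective $q^2=\Sigma\mp2d$. Hence
\begin{equation}
|\cM^{mix}_{ln}|\ge\frac{d}{\sqrt{\omega_l\omega_n}}\;,\qquad|\cM^{sq}_{ln}|\ge\frac{R-d}{2\sqrt{\omega_l\omega_n}}\;.
\end{equation}
The first inequality gives the bound in \eqref{eq:mix}. The second gives the bound in \eqref{eq:sq}, because $R-d=(2\gamma\Sigma+4\gamma^2)/(R+d)\ge\gamma\Sigma/R$ and $\Sigma/d^2\ge n^{-2}$.

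\chapter{Derivations for the Exact Transformation}\label{app:estimates}

\section{Products}

Abbreviate $p_<=\min(|p_1|,|p_2|)$. Suppose that three weights satisfy
\begin{equation}\label{eq:weights}
m(p_1+p_2)\le C\,m'(p_1)\,m''(p_2)\,(1+p_<)^2\;.
\end{equation}
We claim that then
\begin{equation}\label{eq:product}
\|fg\|_m\le C\|f\|_{m'}\|g\|_{m''}\;.
\end{equation}
The function $|p|$ is subadditive, and $\sqrt{a+b}\le\sqrt a+\frac12\sqrt b$ for $a\ge b\ge0$. Therefore
\begin{equation}
w(p_1+p_2)\le w(p_1)\,w(p_2)\,\ee^{-\sqrt{p_<}/2}\;.
\end{equation}
The Fourier transform of $fg$ is a convolution, and $(1+|p|)^2\ee^{-\sqrt{|p|}/2}$ is integrable over $\mathbb Z\times\mathbb R$. Splitting the convolution according to which of $|p_1|,|p_2|$ is smaller proves \eqref{eq:product}.

Since
\begin{equation}\label{eq:lipschitz}
|\rho(p_1+p_2)-\rho(p_1)|\le2|p_2|\;,
\end{equation}
and likewise with $p_1$ and $p_2$ interchanged, \eqref{eq:weights} holds when all three weights equal $\rho^2$. It holds trivially when they equal $1$. Both weights, like $w$, are even in $p$. This proves (E1).

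\section{Pulse Shaping}

We need a smooth $\chi\ge0$, supported in $[0,1]$ and of unit integral, with
\begin{equation}\label{eq:chi}
|\tilde\chi(\tau)|\le C\exp\left(-\sqrt{|\tau|/4\ee}\right).
\end{equation}
The standard construction \cite{hormander} is the infinite convolution of the normalized indicator functions of $[0,1/(2j^2)]$, $j\ge1$. The first $J$ factors give $|\tilde\chi(\tau)|\le(4J^2/|\tau|)^J$, and $J=\lfloor\sqrt{|\tau|/4\ee}\rfloor$ yields \eqref{eq:chi}.

For each $q\ge1$, make the ansatz
\begin{equation}
y_q(t)=\frac{\chi(t/t_p)}{t_p}\sum_{\nu\in\Lambda_q}a_\nu\ee^{-i\nu t}\;,\qquad\tilde y_q(\tau)=\sum_{\nu\in\Lambda_q}a_\nu\,\tilde\chi\big(t_p(\tau-\nu)\big)\;.
\end{equation}
The conditions $\tilde y_q(\nu)=d_{q,\nu}$ form a linear system with unit diagonal. We measure $a$ in the norm $\sup_\nu w(q,\nu)|a_\nu|$ and use $w(q,\tau)\le w(q,\nu)w(0,\tau-\nu)$. By the gap $\delta$, the off-diagonal part has norm at most
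\begin{equation}\label{eq:offdiagonal}
2\sum_{j\ge1}\ \sup_{|s|\ge j\delta}\ee^{\sqrt2|s|^{1/4}}\,|\tilde\chi(t_ps)|\;.
\end{equation}
By \eqref{eq:chi} and dominated convergence, this tends to zero as $t_p\rightarrow\infty$. Fix $t_p$ so that it is below $1/2$, a choice independent of $q$.

A Neumann series now solves the system, with the norm of $a$ at most twice that of $d$. It preserves the symmetry $a_{-\nu}=a_\nu^*$, so $y_q$ is real. For arbitrary $\tau$, at most two points of $\Lambda_q$ lie at a distance less than $\delta$, and the others contribute at most \eqref{eq:offdiagonal}. Hence $w(q,\tau)|\tilde y_q(\tau)|$ is bounded by $C$ times the norm of $a$. The potential $V=\sum_{q\ge1}2y_q(t)\cos(qx)$ has all the properties stated in (E3).

\section{The Propagator}\label{app:propagator}

For a source supported in $[0,t_p]$, the retarded solution at times $t\le2t_p$ only involves the propagator over intervals up to $2t_p$. At these times, we may therefore use the Fourier multiplier
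\begin{equation}
K_l(s)=-i\int_0^{2t_p}\ud t\;\ee^{i(s-H_l)t}\;.
\end{equation}
We have $|\int_0^{2t_p}\ud t\,\ee^{iyt}|\le C/(1+|y|)$. With \eqref{eq:propagator}, \eqref{eq:asymptotics} and $s_-=\max(-s,0)$, this gives
\begin{subequations}\label{eq:K}
\begin{align}
|K_l(s)|&\le\frac{C}{1+\left||s|-l^2\right|}\;,\label{eq:Ka}\\
|K_l^{11}|+|K_l^{12}|&\le\frac{C}{1+|s-\omega_l|}+\frac{C}{(1+l^2)(1+|s+\omega_l|)}\le\frac{C}{1+s_-}\;,\label{eq:Kb}\\
|K_l^{21}|&\le\frac{C}{1+l^2}\;,\qquad|K_l^{22}|\le\frac{C}{1+|s+\omega_l|}+\frac{C}{1+l^2}\;.\label{eq:Kc}
\end{align}
\end{subequations}
For $l=0$, all entries are bounded by $C/(1+|s|)$, so \eqref{eq:K} holds in this case too.

To prove \eqref{eq:response}, note that $\rho(q,\tau)^2\le2(1+||\tau|-q^2|)$. By \eqref{eq:Ka}, the function obtained by applying $K_q(\tau)$ to the source has $\rho^2$-norm at most $C\|V+Q\|$. It agrees with $\eta$ for $t\le2t_p$, and $\eta$ vanishes outside $[0,t_p]$. We thus recover $\eta$ on multiplying it by a cutoff that equals one on $[0,t_p]$ and vanishes outside $[-t_p,2t_p]$. The convolution of $\chi(t/t_p)/t_p$ with the indicator function of $[-t_p,t_p]$ is such a cutoff. Its $\rho^2$-norm is finite by \eqref{eq:chi}, and (E1) completes the argument.

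\section{The Estimate to All Orders}

By (E1), $U$ and $P$ are bounded quadratic polynomials of $X$ without constant term, in the norm $\|W\|\equiv\|U\|+\|P\|_{\rho^2}$. Fix the incoming mode $n\ge1$, and for $p=(q,\tau)$ write $l=n+q$ and $s=\omega_n+\tau$. Since $W$ vanishes outside $[0,t_p]$, the function $Z$ in \eqref{eq:YZ} is determined by
\begin{equation}\label{eq:integral}
Z=W(e_n+Y)\;,\qquad\tilde Y(p)=K_l(s)\,\sigma_z\tilde Z(p)\;.
\end{equation}
Introduce the weights
\begin{equation}
h=1+\min(|l|,n)\;,\qquad m_1=1+s_-\;,\qquad m_2=1+\frac{h^2}{1+|s+\omega_l|}\;,
\end{equation}
and the norms
\begin{equation}
\|Y\|_{\mathcal Y}=\|Y_1\|_{m_1}+\|Y_2\|_{h^2}\;,\qquad\|Z\|_{\mathcal Z}=\|Z_1\|+\|Z_2\|_{m_2}\;.
\end{equation}
All constants below are independent of $n$.

\paragraph{Propagation.} Equations \eqref{eq:Kb} and \eqref{eq:Kc}, with $h^2\le2(1+l^2)$, show that the second relation in \eqref{eq:integral} implies $\|Y\|_{\mathcal Y}\le C\|Z\|_{\mathcal Z}$.

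\paragraph{Two inequalities for the weights.} We claim that
\begin{equation}\label{eq:key}
m_2\le Cm_1\qquad\text{and}\qquad m_2\le C\rho^2\;.
\end{equation}
Put $\Delta=|s+\omega_l|$. From $l^2\le\omega_l\le\Delta+s_-$, we get $h^2\le2(1+\Delta)m_1$, which proves the first inequality. For the second, \eqref{eq:asymptotics} gives $|\tau+l^2+n^2|\le\Delta+2\gamma$, so $|\tau|^{1/2}$ differs from $\sqrt{l^2+n^2}$ by at most $\sqrt{\Delta+2\gamma}$. Moreover,
\begin{equation}
\left||l-n|-\sqrt{l^2+n^2}\right|=\frac{2n|l|}{|l-n|+\sqrt{l^2+n^2}}\ge\frac12\min(|l|,n)\;.
\end{equation}
Therefore $h\le2\rho+2\sqrt{\Delta+2\gamma}$, and so $h^2\le C(1+\Delta)\rho^2$, as required.

\paragraph{Multiplication.} We now show that
\begin{equation}\label{eq:multiplication}
\|We_n\|_{\mathcal Z}\le C\|W\|\;,\qquad\|WY\|_{\mathcal Z}\le C\|W\|\,\|Y\|_{\mathcal Y}\;.
\end{equation}
For the first components, this follows from (E1), since all weights are at least one. The second components consist of four terms. In the products, $p_1$ belongs to $W$ and $p_2$ to $Y$.
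\begin{itemize}
\item $Uv_n$: we have $m_2\le2h^2$ and $h^2|v_n|\le C$.
\item $P^*u_n$: use $m_2\le C\rho^2$.
\item $UY_2$: let $j=n+q_2$ be the intermediate mode. From $|l|\le|j|+|q_1|$ and $n\le|j|+|q_2|$, it follows that $h(p_1+p_2)\le h(p_2)+p_<$. As $m_2\le2h^2$, \eqref{eq:product} applies.
\item $P^*Y_1$: if $|p_2|\le|p_1|$, then \eqref{eq:key} and \eqref{eq:lipschitz} give $m_2(p_1+p_2)\le C\rho(p_1)^2(1+|p_2|)^2$. Otherwise, \eqref{eq:key} and $m_1(p_1+p_2)\le m_1(p_2)+|\tau_1|$ give $m_2(p_1+p_2)\le Cm_1(p_2)(1+|p_1|)^2$. Again \eqref{eq:product} applies.
\end{itemize}

\paragraph{Summation.} Iterating \eqref{eq:integral} expresses $Z$ as a series whose $k$th term is $k$-linear in $W$, with bound $C^k$ in the norm $\|\cdot\|_{\mathcal Z}$. For small $X$, it converges uniformly in $n$. Its part linear in $X$ is bounded, and the remainder has Lipschitz constant at most $C\varepsilon$ on $\|X\|\le\varepsilon$.

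\paragraph{Reading off the coefficients.} Let now $l\ge n$ denote the outgoing mode in \eqref{eq:alphabeta}. Since $w(-l-n,\tau)\ge w(l-n,\tau)$, we have
\begin{equation}
w(l-n,\omega_l-\omega_n)\,|\alpha_{ln}-\delta_{ln}|\le C\|Z\|_{\mathcal Z}\;.
\end{equation}
For $\beta_{ln}$, both evaluation points have $|p|=2\sqrt{\omega_l+\omega_n}$, because this number exceeds $l+n$. At these points $s=-\omega_l$, so $m_2\ge n^2$, while $\tilde Z_1$ is multiplied by $|v_l|\le C/n^2$. Hence
\begin{equation}
n^2\,w(l+n,\omega_l+\omega_n)\,|\beta_{ln}|\le C\|Z\|_{\mathcal Z}\;.
\end{equation}
The vector $c$ is thus a bounded linear function of the family of $Z$, equipped with the supremum over $n$ of $\|Z\|_{\mathcal Z}$, and it inherits the properties of the series. Dropping the weights bounds all other entries of $\alpha-1$ and $\beta$ by $C\|X\|$. This proves (E2).

\end{document}
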